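# Sojourn measures of strongly dependent non-Gaussian random fields: a reduction principle at the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reduction principle is proved for a class of strongly dependent random fields on $\mathbb Z^d$ for which no Hermite-type expansion is available. The class contains every Ising, $\varphi^4$ and Ellis–Monroe–Newman ferromagnet whose covariance function tends to zero and is not summable, in any dimension and for any summable interaction. For such fields, the sum of any square-integrable local function over a growing window is asymptotically a constant multiple of the sum of the field itself. For nearest-neighbour models a pointwise form is obtained. The results are applied to all Minkowski functionals of excursion sets, including those of the associated Student and Fisher–Snedecor fields.

## 1. Introduction

Random media and images are commonly described by the volume, surface area and Euler characteristic of their excursion sets [2]. The exact laws of these functionals are seldom available, so inference relies on their behaviour in large windows.

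Under weak dependence, central limit theorems hold for broad non-Gaussian classes, such as associated and quasi-associated fields [7, 26]. Under strong dependence the main tool is the reduction principle of Taqqu [30] and Dobrushin and Major [10]. It states that a nonlinear functional of a Gaussian field behaves like the first non-zero term of its Hermite expansion. Leonenko and Olenko [23] developed it for vector Gaussian fields and obtained the limit laws of sojourn measures of Student and Fisher–Snedecor fields. They also asked about other Minkowski functionals and other forms of strong dependence. Related reduction theorems cover components with different memory [27], gamma-correlated fields [24] and linear processes [22]. Each uses an explicit orthogonal expansion or a representation by independent innovations.

Ferromagnets at their critical point are basic examples of strongly dependent fields, and no such expansion is known for them. Renormalization group theory nevertheless predicts a reduction principle: to leading order, every local observable should be a multiple of the spin. For the planar nearest-neighbour Ising model, precise results of this type are due to Gheissari, Hongler and Park [18]. For the nearest-neighbour Ising model with $d\ge3$, the closest work is the mixing theorem for random currents of Aizenman and Duminil-Copin [4] and its extension by Panis [28]. It gives a limit for the random-cluster measure conditioned on a long connection, which is closely related to the Ising case of Theorem 4 below. These proofs use exact solvability, or random currents together with reflection positivity.

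This paper has three aims. The first is a reduction principle that rests only on correlation inequalities. For a stationary field $\eta$ satisfying two such inequalities, with covariances that tend to zero and are not summable, we show that
$$
\sum_{x\in\Delta_r}(\tau_xG-\mathbf EG)=\ell(G)\sum_{x\in\Delta_r}\eta_x+o(\sigma_r)\quad\text{in }\mathbf L_2 .
$$
Here $G$ is a local function, $\tau_x$ is the shift, $\Delta_r$ is the window, and $\sigma_r^2$ is the variance of the sum on the right. Regular variation, isotropy, reflection positivity and the Markov property are not assumed. The second aim is to verify the hypotheses for ferromagnets, including critical three-dimensional models and potentials beyond $\varphi^4$. The third is to apply the principle to all Minkowski functionals, also for heavy-tailed fields.

In place of the Hermite expansion we observe the field through independent noise. This is Eldan's stochastic localization [11], which Bauerschmidt and Dagallier [6] combined with the Ding–Song–Sun inequality [9] to prove log-Sobolev inequalities. The idea of collecting small contributions from many scales also appears in [4]. The new step is a zero–one law (Lemma 3), which shows that weak observations do not change the response of the field to a very distant perturbation.

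Sections 2–4 introduce the functionals, the observation scheme and the models. Section 5 states the general reduction principle, and Section 7 states the results for ferromagnets. Their proofs are in Sections 6 and 8. Section 9 lists what remains open.

Below, $|x|$ is the maximum norm on $\mathbb Z^d$, $|D|$ is the cardinality of a set, and $*$ is convolution. "Increasing" means non-decreasing in each coordinate. The letters $c$ and $C$ denote positive constants that may change from line to line.

## 2. Minkowski functionals

Let $\eta=(\eta_x)_{x\in\mathbb Z^d}$ be a real stationary field with zero mean and covariance function $\mathrm B(x)=\mathbf E\eta_0\eta_x$. A function $G(\eta)$ is *local* if it depends on finitely many coordinates. Its translate is $\tau_xG:=G(\eta_{x+\cdot})$.

Fix a bounded convex set $\Delta\subset\mathbb R^d$ with the origin in its interior. Put $\Delta_r:=(r\Delta)\cap\mathbb Z^d$ and
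$$
K_r(G):=\sum_{x\in\Delta_r}(\tau_xG-\mathbf EG),\qquad \Sigma(D):=\sum_{x\in D}\eta_x,\qquad \Sigma_r:=\Sigma(\Delta_r),\qquad \sigma_r^2:=\mathbf{Var}\,\Sigma_r .
$$

**Definition 1.** For a field $S(x)$, $x\in\mathbb Z^d$, and a level $a$, the Minkowski functional $M_r^k\{S\}$, $0\le k\le d$, is the $k$th intrinsic volume of
$$
\bigcup\{x+[0,1]^d:\ x\in\Delta_r,\ S(x)>a\}.
$$

Thus $M_r^d$ is the sojourn measure and $M_r^0$ is the Euler characteristic.

Intrinsic volumes are additive, and an open $j$-dimensional unit cell contributes $(-1)^{j-k}\binom jk$. Assigning each cell to its smallest vertex gives
$$
M_r^k\{S\}=\sum_{x\in\Delta_r}\tau_xG_k+\partial_r,\qquad 
G_k:=\sum_{I\subset\{1,\dots,d\}}(-1)^{|I|-k}\binom{|I|}{k}\mathbf 1\Big\{\max_{e\in\{0,1\}^d,\ e|_I=0}S(-e)>a\Big\}. \tag{1}
$$
The boundary term $\partial_r$ is a sum of $O(r^{d-1})$ translates of finitely many bounded local functions of $S$.

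## 3. Noisy observations

Let $\mathcal L$ be the space of local Lipschitz functions. For $G\in\mathcal L$, let $L_x(G)$ be the Lipschitz constant in the coordinate $x$, and put $L(G):=\sum_xL_x(G)$.

Let $\mathcal W$ be the set of finitely supported functions $w:\mathbb Z^d\to[0,\infty)$. For $w\in\mathcal W$ and $y\in\mathbb R^{\operatorname{supp}w}$ define the tilted law
$$
\mathbf P_{w,y}(\mathrm d\eta)\propto\exp\Big(\sum_{u\in\operatorname{supp}w}\big(y_u\eta_u-\tfrac12w_u\eta_u^2\big)\Big)\mathbf P(\mathrm d\eta).
$$

Take independent standard Brownian motions $W_u$, $u\in\mathbb Z^d$, independent of $\eta$. Put
$$
Y_u(t):=t\eta_u+W_u(t),\qquad \mathcal G_w:=\sigma\big(Y_u(t):t\le w_u,\ u\in\mathbb Z^d\big).
$$
These $\sigma$-fields increase with $w$. By Bayes' formula, the law of $\eta$ given $\mathcal G_w$ is $\mathbf P_{w,y}$ with $y_u=Y_u(w_u)$. We write $\langle G;X\rangle_w$ for the conditional covariance given $\mathcal G_w$.

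The following identity is standard in filtering and stochastic localization.

**Lemma 1.** *For square-integrable functions $G,X$ of $\eta$ and $w,v\in\mathcal W$,*
$$
\langle G;X\rangle_w-\mathbf E\big[\langle G;X\rangle_{w+v}\mid\mathcal G_w\big]
=\sum_uv_u\int_0^1\mathbf E\big[\langle G;\eta_u\rangle_{w+sv}\langle\eta_u;X\rangle_{w+sv}\mid\mathcal G_w\big]\mathrm ds. \tag{2}
$$
*In particular,*
$$
\mathbf{Var}\,\mathbf E[G\mid\mathcal G_v]=\sum_uv_u\int_0^1\mathbf E\langle G;\eta_u\rangle_{sv}^2\,\mathrm ds. \tag{3}
$$

## 4. Ferromagnetic, Student and Fisher–Snedecor random fields

Let $J:\mathbb Z^d\to[0,\infty)$ be even and summable, with $J(0)=0$. Let the single-site law $\nu$ be of one of two types.

* *Ising case:* $\nu=(\delta_{-1}+\delta_1)/2$.
* *Continuous case:* $\nu(\mathrm dz)\propto e^{-V(z)}\mathrm dz$, where $V\in C^1$ is even, $V'$ is convex on $[0,\infty)$, and $V(z)/z^2\to\infty$.

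The second type is the superquadratic part of the Ellis–Monroe–Newman class [12]. It includes $V(z)=g|z|^q+bz^2$ and $V(z)=g\cosh z+bz^2$, with $g>0$, $q>2$ and $b\in\mathbb R$.

For finite $\Lambda\subset\mathbb Z^d$ put
$$
\mathbf P_\Lambda(\mathrm d\eta)\propto\exp\Big(\tfrac12\sum_{x,z\in\Lambda}J(x-z)\eta_x\eta_z\Big)\prod_{x\in\Lambda}\nu(\mathrm d\eta_x).
$$
We use three known inequalities for these measures. They remain valid when the single-site law depends on the site.

* **FKG inequality** [14]. In any external field, that is, after a tilt by $\exp(\sum y_u\eta_u)$, increasing functions are non-negatively correlated.
* **Griffiths inequalities** [19]. In zero external field, monomials in the spins have non-negative means and covariances.
* **Ding–Song–Sun (DSS) inequality.** In any external field, $\mathbf{Cov}(\eta_x,\eta_z)$ is at most its value in zero field. See [9, Corollary 1.3] for the Ising case, and [21, Corollary 1.4] or [1] for the continuous case.

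By the Griffiths inequalities, moments increase with $\Lambda$. The partition function is at least one, so $\mathbf E_\Lambda\exp(\sum\eta_x^2)\le C^{|\Lambda|}$. Jensen's inequality and monotonicity then give $\sup_\Lambda\mathbf E_\Lambda\eta_0^2<\infty$, and the DSS inequality gives uniform sub-Gaussian tails. Hence $\mathbf P_\Lambda$ converges, with all moments, to a stationary symmetric law as $\Lambda\uparrow\mathbb Z^d$.

**Definition 2.** A field with this limit law is called *ferromagnetic*.

In the continuous case, the conditional law of $\eta_0$ given the other spins is proportional to $\exp(z\sum_xJ(x)\eta_x)\,\nu(\mathrm dz)$. Therefore $\eta_0$ has a positive continuous density.

**Definition 3.** Let $\eta^1,\eta^2,\dots$ be independent copies of a continuous ferromagnetic field. The associated Student and Fisher–Snedecor fields are
$$
T_n(x):=\frac{\eta^1_x}{\big(\frac1n\sum_{j=2}^{n+1}(\eta^j_x)^2\big)^{1/2}},\qquad 
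F_{m,n}(x):=\frac{\frac1m\sum_{j=1}^{m}(\eta^j_x)^2}{\frac1n\sum_{j=m+1}^{m+n}(\eta^j_x)^2}.
$$

Their marginal tails are of orders $a^{-n}$ and $a^{-n/2}$, as in the Gaussian construction of [23].

## 5. Reduction principle for strongly dependent random fields

In this section and the next, $\eta$ is any stationary field that satisfies the following two assumptions.

**Assumption 1.** $\mathrm B(x)\to0$ as $|x|\to\infty$, and $\sum_x\mathrm B(x)=\infty$.

**Assumption 2.** There is a constant $\Gamma$ such that, for all $w\in\mathcal W$ (including $w=0$) and all $y$:

(i) $\mathbf{Cov}_{w,y}(G,X)\ge0$ for all increasing $G,X\in\mathcal L$;

(ii) $\mathbf{Cov}_{w,y}(\eta_x,\eta_z)\le\Gamma\,\mathrm B(x-z)$ for all $x,z$.

The functions $\sum_xL_x(G)\eta_x\pm G$ are increasing. As in Newman [26], it follows that for $G,X\in\mathcal L$
$$
|\langle G;X\rangle_w|\le\sum_xL_x(G)\langle\eta_x;X\rangle_w\qquad\text{if $X$ is increasing}, \tag{4}
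$$
$$
|\langle G;X\rangle_w|\le\Gamma\sum_{x,z}L_x(G)L_z(X)\,\mathrm B(x-z). \tag{5}
$$

The main result is the following.

**Theorem 1.** *Under Assumptions 1 and 2 there is a linear functional $\ell$ on $\mathcal L$, independent of $\Delta$, with $\ell(\eta_0)=1$, such that*
$$
\lim_{r\to\infty}\sigma_r^{-2}\,\mathbf{Cov}\big(K_r(G),K_r(G')\big)=\ell(G)\ell(G'),\qquad G,G'\in\mathcal L. \tag{6}
$$
*Consequently,*
$$
\frac{K_r(G)-\ell(G)\Sigma_r}{\sigma_r}\to0\quad\text{in }\mathbf L_2. \tag{7}
$$

Theorem 1 will follow from a ratio limit theorem for distant perturbations.

**Definition 4.** A sequence of increasing functions $X_n\in\mathcal L$ is *admissible* if:

(a) there is $C_0$ such that $\limsup_n\sum_zL_z(X_n)\mathrm B(z-u)\le C_0$ for every $u$;

(b) $\mathbf E\big[g\,\langle\eta_u;X_n-\tau_zX_n\rangle_w\big]\to0$ for all $u,z\in\mathbb Z^d$, $w\in\mathcal W$ and bounded $\mathcal G_w$-measurable $g$.

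**Theorem 2.** *Under Assumptions 1 and 2, for every admissible sequence and every $G\in\mathcal L$,*
$$
\mathbf{Cov}(G,X_n)-\ell(G)\,\mathbf{Cov}(\eta_0,X_n)\to0 .
$$

*Remark 1.* If $\eta$ is Gaussian, integration by parts gives $\ell(G)=\sum_x\mathbf E\,\partial_xG$. Thus $\ell(G)$ extends the first Hermite coefficient.

*Remark 2.* Association alone does not imply (7). Let $\xi^1,\xi^2$ be independent critical planar Ising fields and put $\eta=\xi^1+2\xi^2$. Then $\eta$ is associated and satisfies Assumption 1. The variable $G=2\xi^1_0-\xi^2_0$ is a function of $\eta_0$, but $K_r(G)$ has variance $\sigma_r^2$ and is uncorrelated with $\Sigma_r$.

## 6. Proofs of the results of Section 5

**Proof of Lemma 1.** For $s>0$, the martingale $M_s=\mathbf E[G\mid\mathcal G_{w+sv}]$ is a smooth function of $s$ and of the variables $y_u=Y_u(w_u+sv_u)$. Its derivative in $y_u$ is $\langle G;\eta_u\rangle_{w+sv}$. The $y_u$ have quadratic variations $v_u\,\mathrm ds$ and zero cross-variations.

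Moreover, $M_s\to M_0$ as $s\downarrow0$. Indeed, the tilting factor at a newly observed site tends to one and is bounded by $\exp(y_u^2/(2sv_u))$, which is bounded in probability. So $M_s\to M_0$ in probability, and in $\mathbf L_2$ by uniform integrability.

Let $N_s$ be the corresponding martingale for $X$. The left side of (2) equals $\mathbf{Cov}(M_1,N_1\mid\mathcal G_w)$. This is the conditional mean of the covariation $[M,N]_1$, which is the right side by Itô's formula. Taking $w=0$ and $X=G$ gives (3). ∎

Put $v_r(u):=|\Delta_r\cap(\Delta_r-u)|/\sigma_r^2$. This function is even and belongs to $\mathcal W$.

**Lemma 2.**

(i) *$r^d=o(\sigma_r^2)$, and hence $\sup_uv_r(u)\to0$.*

(ii) *$0\le(\mathrm B*v_r)(x)\le(\mathrm B*v_r)(0)=1$.*

(iii) *For each $c>0$ there is $C$ such that $\mathbf{Var}\,\Sigma(D)\le C|D|r^{-d}\sigma_r^2$ for all $r\ge1$ and $D\subset[-cr,cr]^d$.*

(iv) *For increasing $G'\in\mathcal L$, the functions $X_r=\sum_uv_r(u)\tau_uG'$ are admissible along any sequence $r\to\infty$.*

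*Proof.* Part (i) follows from Fatou's lemma and $\sum\mathrm B=\infty$. Part (ii) holds because $(\mathrm B*v_r)(x)=\mathbf{Cov}(\Sigma_r,\tau_x\Sigma_r)/\sigma_r^2$.

For (iii), put $\chi=\sum_{|u|\le2cr}\mathrm B(u)$ and $Q=\{x:|x|\le3cr\}$. Since $\mathrm B\ge0$, we have $\mathbf{Var}\,\Sigma(D)\le|D|\chi$ and $r^d\chi\le C\,\mathbf{Var}\,\Sigma(Q)$. The cube $Q$ is a disjoint union of boundedly many subsets of translates of $\Delta_r$. Hence $\mathbf{Var}\,\Sigma(Q)\le C\sigma_r^2$.

For (iv), condition (a) holds with $C_0=L(G')$ by (ii). Let $D_r$ be the symmetric difference of $\Delta_r$ and $\Delta_r+z$. Counting pairs gives
$$
\sum_u|v_r(u)-v_r(u-z)|\,\mathrm B(u-x)\le\sigma_r^{-2}\,\mathbf{Cov}\big(\tau_x\Sigma_r,\Sigma(D_r)\big).
$$
By (iii), this tends to zero uniformly in $x$. Condition (b) now follows from (5). ∎

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$; it serves only to choose many limits at once. For an admissible sequence, (5) shows that $\langle G;X_n\rangle_w$ is bounded in $\mathbf L_\infty(\mathcal G_w)$. Let $R_w(G)$ be its weak-$*$ limit along $\mathcal U$.

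Weak-$*$ limits preserve inequalities and commute with conditional expectations. Therefore (4), (5) and (2) give
$$
|R_w(G)|\le\sum_xL_x(G)R_w(\eta_x),\qquad 0\le R_w(\eta_x)\le\Gamma C_0, \tag{8}
$$
$$
0\le R_w(\eta_u)-\mathbf E[R_{w+v}(\eta_u)\mid\mathcal G_w]\le\Gamma^2C_0\,(\mathrm B*v)(u). \tag{9}
$$

The shift of $(\eta,W)$ by $u$ maps $\langle\eta_0;X_n\rangle_{w(\cdot+u)}$ to $\langle\eta_u;\tau_uX_n\rangle_w$. By condition (b),
$$
R_w(\eta_u)\ \text{has the same law as}\ R_{w(\cdot+u)}(\eta_0). \tag{10}
$$
In particular, the number $h:=R_0(\eta_u)$ does not depend on $u$.

The next lemma is the key step. Inequality (9) controls only the mean of $R_w(\eta_u)$, whereas the lemma shows that this variable is concentrated.

**Lemma 3 (zero–one law).** *For every $\delta>0$ there is $N$ such that $\mathbf E|R_w(\eta_u)-h|\le\delta$ whenever $(\mathrm B*w)(x)\le1/N$ for all $x$ with $|x-u|\le N$.*

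*Proof.* By (10) we may take $u=0$. If the claim fails, there are $w_n\in\mathcal W$ with
$$
(\mathrm B*w_n)(x)\le2^{-n}\quad\text{for }|x|\le2^n,\qquad \mathbf E|R_{w_n}(\eta_0)-h|>\delta .
$$

We first show that, for every square-integrable function $Z$ of $(\eta,W)$,
$$
\mathbf E[Z\mid\mathcal G_{w_n}]\to\mathbf EZ\quad\text{in }\mathbf L_2. \tag{11}
$$
By density it suffices to take $Z=G\Phi$. Here $G\in\mathcal L$ is bounded, and $\Phi$ is a bounded function of finitely many increments $W_u(t)-W_u(s)$ with $0<s<t$.

For each $u$ we have $\mathrm B(0)w_n(u)\le(\mathrm B*w_n)(u)\to0$. So, for large $n$, $\Phi$ is independent of $\sigma(\eta)\vee\mathcal G_{w_n}$. By (3), (5) and $\mathrm B\le\mathrm B(0)$,
$$
\mathbf{Var}\,\mathbf E[G\mid\mathcal G_{w_n}]\le\Gamma^2\mathrm B(0)L(G)\sum_xL_x(G)\,(\mathrm B*w_n)(x)\to0 .
$$
This proves (11).

Now fix $k$. By (8) and (9), the variables $Z_m:=R_{w_k+\dots+w_m}(\eta_0)$, $m\ge k$, form a bounded supermartingale. Let $Z$ be its limit. For $k\le n\le m$, apply (9) to the pairs $w_n\le w_k+\dots+w_m$ and $0\le w_k+\dots+w_m$, and let $m\to\infty$. This gives
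$$
\big|R_{w_n}(\eta_0)-\mathbf E[Z\mid\mathcal G_{w_n}]\big|\le\Gamma^2C_02^{1-k},\qquad|h-\mathbf EZ|\le\Gamma^2C_02^{1-k}.
$$
By (11), $\limsup_n\mathbf E|R_{w_n}(\eta_0)-h|\le\Gamma^2C_02^{2-k}$. For large $k$ this is a contradiction. ∎

Until the end of the proof of Theorem 2, let $v_m$, $m\in\mathbb N$, be the weights for the window $\Delta=[-1,1]^d$. The sequence $X^\circ_m:=\sum_uv_m(u)\eta_u$ is admissible by Lemma 2. Denote its limits by $R^\circ_w$; for this sequence $h=1$. Define
$$
\ell(G):=R^\circ_0(G).
$$

**Lemma 4.** *Let $R$ come from an admissible sequence. Let $\delta$ and $N$ be as in Lemma 3, and let $0<\varepsilon\le\min(\delta,1/(2N))$. Then, for all $w\in\mathcal W$ and $G\in\mathcal L$,*
$$
\lim_{m\to\mathcal U}\big|\mathbf ER_w(G)-\mathbf ER_{w+\varepsilon v_m}(G)-\varepsilon h\,\mathbf ER^\circ_w(G)\big|\le C\,L(G)\,\varepsilon\delta,
$$
*where $C$ depends only on $\Gamma$ and $C_0$.*

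*Proof.* Fix $m$, and put $w^t=w+tv_m$ and $c_t(u)=\langle G;\eta_u\rangle_{w^t}$. By (5) and Lemma 2(ii),
$$
|c_t(u)|\le b(u):=\Gamma\sum_xL_x(G)\mathrm B(x-u),\qquad\sum_uv_m(u)b(u)\le\Gamma L(G). \tag{12}
$$
By (2),
$$
\mathbf E\langle G;X_n\rangle_w-\mathbf E\langle G;X_n\rangle_{w^\varepsilon}=\sum_uv_m(u)\int_0^\varepsilon\mathbf E\big[c_t(u)\langle\eta_u;X_n\rangle_{w^t}\big]\mathrm dt. \tag{13}
$$

For large $n$, (2), (5) and Lemma 2(ii) show that $\langle\eta_u;X_n\rangle_{w^t}$ differs from $\mathbf E[\langle\eta_u;X_n\rangle_{w^\varepsilon}\mid\mathcal G_{w^t}]$ by at most $C\varepsilon$. Make this replacement in (13) and let $n\to\mathcal U$. Since $c_t(u)$ is $\mathcal G_{w^t}$-measurable, we obtain
$$
\mathbf ER_w(G)-\mathbf ER_{w^\varepsilon}(G)=\sum_uv_m(u)\,\mathbf E\Big[R_{w^\varepsilon}(\eta_u)\int_0^\varepsilon c_t(u)\,\mathrm dt\Big]+O\big(L(G)\varepsilon^2\big).
$$

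We have $\mathrm B*w^\varepsilon\le\mathrm B*w+1/(2N)$, and $\mathrm B*w$ vanishes at infinity. By Lemma 3, $\mathbf E|R_{w^\varepsilon}(\eta_u)-h|\le\delta$ for all $u$ outside a finite set that does not depend on $m$. On that set $v_m\to0$. By (12), replacing $R_{w^\varepsilon}(\eta_u)$ by $h$ therefore costs at most $\Gamma L(G)\varepsilon\delta+o(1)$ as $m\to\infty$.

Finally, (13) with $X^\circ_m$ in place of $X_n$ and $t$ in place of $\varepsilon$ gives
$$
\sum_uv_m(u)\,\mathbf Ec_t(u)=\mathbf E\langle G;X_m^\circ\rangle_{w^t}=\mathbf E\langle G;X^\circ_m\rangle_w+O\big(L(G)\varepsilon\big).
$$
The first term on the right tends to $\mathbf ER^\circ_w(G)$ along $\mathcal U$. Since $\varepsilon\le\delta$, the lemma follows. ∎

**Proof of Theorem 2.** Let $G$ depend on the coordinates in a finite set $A$. Put
$$
e(w,H):=\mathbf ER_w(H)-h\,\mathbf ER^\circ_w(H),\qquad a(w,x):=\mathbf ER^\circ_w(\eta_x).
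$$
Then $e(0,\eta_x)=0$ and $a(0,x)=1$. We must show that $e(0,G)=0$.

Fix $T,\delta>0$, and take $\varepsilon<1$ so small that Lemma 4 applies to both $R$ and $R^\circ$. Finitely many members of $\mathcal U$ have a common point. So for every $w$ there is $m$ such that $w'=w+\varepsilon v_m$ satisfies
$$
|e(w',H)-e(w,H)|\le C\varepsilon\delta,\qquad a(w',x)\le(1-\varepsilon)a(w,x)+C\varepsilon\delta
$$
for all $x\in A$ and $H\in\{G\}\cup\{\eta_z:z\in A\}$. The constant $C$ does not depend on $w$, $\varepsilon$, $\delta$ or $T$.

Start from $w=0$ and make $\lceil T/\varepsilon\rceil$ such steps. The resulting $w$ satisfies, for $x\in A$,
$$
a(w,x)\le e^{-T}+C\delta,\qquad |e(w,\eta_x)|+|e(w,G)-e(0,G)|\le C(T+1)\delta .
$$
By (8), applied to $R$ and to $R^\circ$,
$$
|e(w,G)|\le\sum_{x\in A}L_x(G)\big(e(w,\eta_x)+2h\,a(w,x)\big).
$$
Hence $|e(0,G)|\le C\big(e^{-T}+(T+1)\delta\big)$. Letting $\delta\to0$ and then $T\to\infty$ gives $e(0,G)=0$.

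Thus $\mathbf{Cov}(G,X_n)-\ell(G)\mathbf{Cov}(\eta_0,X_n)$ tends to zero along $\mathcal U$. Every subsequence of an admissible sequence is admissible, so it tends to zero in the ordinary sense. ∎

**Proof of Theorem 1.** Every element of $\mathcal L$ is a difference of two increasing ones, so we may assume that $G'$ is increasing. With the weights of the given window, put $X_r=\sum_uv_r(u)\tau_uG'$ and $\tilde X_r=\sum_uv_r(u)\eta_u$. Then
$$
\sigma_r^{-2}\mathbf{Cov}\big(K_r(G),K_r(G')\big)=\mathbf{Cov}(G,X_r),\quad \mathbf{Cov}(\eta_0,X_r)=\mathbf{Cov}(G',\tilde X_r),\quad\mathbf{Cov}(\eta_0,\tilde X_r)=1 .
$$
Two applications of Theorem 2 give (6). Applying (6) to $G-\ell(G)\eta_0$ gives (7). ∎

## 7. Limit theorems for functionals of ferromagnetic random fields

Indicator functions are not Lipschitz. The second part of the next lemma allows us to treat them, together with all other square-integrable local functions. It plays the role of Gebelein's inequality for Gaussian variables.

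**Lemma 5.** *Let $\eta$ be a ferromagnetic field.*

(i) *Assumption 2 holds with $\Gamma=1$.*

(ii) *For each finite $A\subset\mathbb Z^d$ there is a summable $k\ge0$, finitely supported if $J$ is, such that*
$$
|\mathbf{Cov}(G,\tau_xG')|\le(k*\mathrm B)(x)\,\|G\|_2\|G'\|_2
$$
*for all $x$ and all square-integrable functions $G,G'$ of $(\eta_u)_{u\in A}$.*

**Theorem 3.** *Let $\eta$ be a ferromagnetic field satisfying Assumption 1. Then $\ell$ extends to all square-integrable local functions, and (6) and (7) hold for them. If $G(-\eta)=G(\eta)$, then $\ell(G)=0$. If $G$ is a bounded increasing function of $\eta_0$ that is not almost surely constant, then $\ell(G)>0$.*

*Remark 3.* The divergence of $\sum\mathrm B$ is necessary. Otherwise $\sigma_r^2=O(r^d)$. For $G=\eta_0\eta_z$ with $z\neq0$, the sum $K_r(G)$ is uncorrelated with $\Sigma_r$, and its variance is at least $|\Delta_r|\mathbf{Var}\,G$ by the Griffiths inequalities.

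*Example 1.* A *nearest-neighbour* field has $J=\beta$ on the $2d$ neighbours of the origin and $J=0$ elsewhere. Let $\beta_c:=\sup\{\beta:\sum\mathrm B<\infty\}$. For $d\ge3$ and every $\nu$ as in Section 4, Assumption 1 is known to hold at $\beta_c$. The divergence follows from the Simon–Lieb inequality and the decay from the infrared bound; see [13, 17, 29]. It also holds for the critical planar Ising model and for the critical long-range Ising models with continuous transition treated in [5].

For nearest-neighbour fields the reduction principle holds pointwise.

**Theorem 4.** *Let $\eta$ be a nearest-neighbour ferromagnetic field with $d\ge2$ satisfying Assumption 1. Then, for all square-integrable local $G,G'$,*
$$
\lim_{|x|\to\infty}\frac{\mathbf{Cov}(G,\tau_xG')}{\mathrm B(x)}=\ell(G)\ell(G').
$$

We now turn to vector fields. Let $\eta^1,\dots,\eta^p$ be independent copies of a ferromagnetic field satisfying Assumption 1, with window sums $\Sigma^j_r$. A square-integrable local function of these fields has the Hoeffding decomposition
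$$
G-\mathbf EG=\sum_{\emptyset\ne I\subset\{1,\dots,p\}}G_I .
$$
Here $G_I$ depends only on the $\eta^j$ with $j\in I$, and is centred in each of them.

**Theorem 5.**

(i) *We have $\sigma_r^{-1}\big(K_r(G)-\sum_j\ell(G_{\{j\}})\Sigma^j_r\big)\to0$ in $\mathbf L_2$.*

(ii) *Suppose also that the conditions of Theorem 4 hold, that $G_I=0$ for $|I|<\kappa$, and that $\sum\mathrm B^\kappa=\infty$. Then*
$$
\mathbf{Var}\Big(K_r(G)-\sum_{|I|=\kappa}\ell^{\otimes\kappa}(G_I)\,K_r\Big(\prod_{j\in I}\eta^j_0\Big)\Big)=o\Big(\sum_{x,z\in\Delta_r}\mathrm B^\kappa(x-z)\Big).
$$

**Theorem 6.** *Let $S(x)=g(\eta^1_x,\dots,\eta^p_x)$ for a Borel function $g$. For every level $a$ and $0\le k\le d$,*
$$
\frac{M^k_r\{S\}-\mathbf EM^k_r\{S\}-\sum_jc_{k,j}\Sigma^j_r}{\sigma_r}\to0\quad\text{in }\mathbf L_2,\qquad c_{k,j}:=\ell\big(\mathbf E[G_k\mid\eta^j]\big).
$$
*For $S=T_n$ we have $c_{k,j}=0$ for $j\ge2$, and $c_{d,1}>0$ at every level. For $S=F_{m,n}$ all the coefficients vanish.*

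*Remark 4.* The standardized sojourn measure of $T_n$, or of $\eta$ itself at any non-trivial level, therefore has the same limit laws as $\Sigma_r/\sigma_r$. Up to sign, so does every other Minkowski functional of these fields with a non-zero coefficient.

The DSS inequality gives $\mathbf E\exp(t\Sigma_r/\sigma_r)\le e^{t^2/2}$, so subsequential limits exist and have unit variance. For critical nearest-neighbour Ising and $\varphi^4$ fields with $d\ge4$ the limit is normal [3, 4, 15]. For the critical planar Ising field it exists and is not normal [8]. Those results concern smooth test functions and carry over to $\mathbf 1_\Delta$ by Lemma 2(iii). Thus, unlike in the Gaussian setting of [23], a non-zero first coefficient does not force a normal limit.

## 8. Proofs of the results of Section 7

**Proof of Lemma 5.** (i) In finite volume, the tilt adds an external field and replaces $V(z)$ by $V(z)+w_uz^2/2$ at the site $u$. This preserves the class of potentials, and the quadratic term has no effect on Ising spins. The FKG inequality gives Assumption 2(i). The DSS and Griffiths inequalities give
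$$
\mathbf{Cov}_{\Lambda,w,y}(\eta_x,\eta_z)\le\mathbf E_{\Lambda,w,0}\,\eta_x\eta_z\le\mathbf E_\Lambda\,\eta_x\eta_z\le\mathrm B(x-z).
$$
The tilting factor is bounded and continuous, so these inequalities pass to the limit.

(ii) In the Ising case, each $G$ has a Lipschitz version with $L(G)\le C\|G\|_2$, and (5) applies.

In the continuous case put $j=J+\mathbf 1_{\{0\}}$. We claim that
$$
0\le\langle\eta_a;\eta_b\rangle_w\le\frac{C\,(j*j*\mathrm B)(a-b)}{(1+w_a)(1+w_b)},\qquad a\ne b. \tag{14}
$$
By the DSS inequality it suffices to bound $\mathbf E_{\Lambda,w,0}\,\eta_a\eta_b$.

Let $q(s)$ be the variance of the law proportional to $e^{-sz^2/2}\nu(\mathrm dz)$. Since $\nu$ has a bounded positive continuous density, $q(s)\le C/(1+s)$. Given the other spins, $\eta_a$ has variance at most $q(w_a)$, by the one-site DSS inequality. Its conditional mean is therefore a $q(w_a)$-Lipschitz odd function of $\sum_zJ(a-z)\eta_z$. The finite-volume form of (4) gives
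$$
\mathbf E_{\Lambda,w,0}\,\eta_a\eta_b\le q(w_a)\sum_zJ(a-z)\,\mathbf E_{\Lambda,w,0}\,\eta_z\eta_b .
$$
For $z\ne b$, the same argument at $b$ bounds the last expectation by $q(w_b)(J*\mathrm B)(b-z)$. For $z=b$ it is at most $q(w_b)+Cq(w_b)^2\le Cq(w_b)$. This proves (14).

Let $A'=A+x$ be disjoint from $A$, and use the subscript $(s,t)$ for $w=s\mathbf 1_A+t\mathbf 1_{A'}$. Since $Y_u(t)/t\to\eta_u$, formula (3) gives
$$
\mathbf{Var}\,\mathbf E[G\mid\eta_{A'}]\le\sum_{b\in A'}\int_0^\infty\mathbf E\langle G;\eta_b\rangle_{0,t}^2\,\mathrm dt .
$$
The function $G$ is measurable with respect to $\mathcal G_{\infty,t}:=\bigvee_s\mathcal G_{s,t}$. We may therefore replace $\eta_b$ by $\mathbf E[\eta_b\mid\mathcal G_{\infty,t}]$ in $\langle G;\eta_b\rangle_{0,t}$. The Cauchy–Schwarz inequality and (2) give
$$
\langle G;\eta_b\rangle_{0,t}^2\le\langle G;G\rangle_{0,t}\sum_{a\in A}\int_0^\infty\mathbf E\big[\langle\eta_a;\eta_b\rangle_{s,t}^2\mid\mathcal G_{0,t}\big]\mathrm ds .
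$$
Inserting (14) and integrating, we obtain
$$
\mathbf{Var}\,\mathbf E[G\mid\eta_{A'}]\le C\|G\|_2^2\sum_{a\in A,\,b\in A'}(j*j*\mathrm B)(a-b)^2 .
$$
So $k=C\,\mathbf 1_{A-A}*j*j$ works for these $x$. If $A'$ meets $A$, then $(k*\mathrm B)(x)\ge1$ for large $C$, and there is nothing to prove. ∎

**Proof of Theorem 3.** For every finite $D$, Lemma 5(ii) gives
$$
\mathbf{Var}\sum_{x\in D}\tau_xG\le\|G\|_2^2\sum_zk(z)\,\mathbf{Cov}\big(\Sigma(D),\tau_z\Sigma(D)\big)\le C\|G\|_2^2\,\mathbf{Var}\,\Sigma(D). \tag{15}
$$
Hence $|\ell(G)|\le C\|G\|_2$ for Lipschitz functions of a fixed finite set of coordinates. These functions are dense in $\mathbf L_2$, so $\ell$, (6) and (7) extend by (15). If $G$ is even, then $K_r(G)$ is uncorrelated with $\Sigma_r$, and $\ell(G)=0$.

For the last claim, first let $G\in\mathcal L$ be increasing with $|G|\le1$. Use the subscript $t$ for $w=t\mathbf 1_{\{0\}}$, and put $c_t=\langle G;\eta_0\rangle_t$. Then $0\le c_t\le\mathrm B(0)^{1/2}$, and (2) gives $\mathbf Ec_t\ge\mathbf{Cov}(G,\eta_0)-Ct$.

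By (2), $\langle\eta_0;X^\circ_m\rangle_t$ is a supermartingale in $t$, and
$$
\mathbf{Cov}(G,X^\circ_m)\ge\int_0^\varepsilon\mathbf E\big[c_t\langle\eta_0;X_m^\circ\rangle_t\big]\mathrm dt\ge\mathbf E\Big[\langle\eta_0;X^\circ_m\rangle_\varepsilon\int_0^\varepsilon c_t\,\mathrm dt\Big].
$$
Letting $m\to\mathcal U$, we find
$$
\ell(G)\ge\varepsilon\big(\mathbf{Cov}(G,\eta_0)-C\varepsilon-C\,\mathbf E|R^\circ_\varepsilon(\eta_0)-1|\big).
$$
By approximation in $\mathbf L_2$, this holds for every increasing function of $\eta_0$ bounded by one. If that function is not almost surely constant, then $\mathbf{Cov}(G,\eta_0)>0$. By Lemma 3 the right side is then positive for small $\varepsilon$. ∎

**Proof of Theorem 4.** Let $e_1,\dots,e_d$ be the coordinate vectors. We use two classical properties of nearest-neighbour ferromagnets.

* The Messager–Miracle-Solé inequalities [20, 25]: $\mathrm B$ is non-increasing in each $|x_j|$, and $\mathrm B(\|x\|_1e_1)\le\mathrm B(x)\le\mathrm B(|x|e_1)$.
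* Reflection positivity [16]: for $v\in\{e_1,e_1+e_2,\dots,e_1+e_d\}$ and $i\in\mathbb Z$, the field is reflection positive with respect to the hyperplane $z\cdot v=i\,(v\cdot v)/2$.

*Step 1: a lower bound.* Let $Q=\{u:|u|\le n\}$ and $x\notin Q$. By the DSS and Griffiths inequalities, the conditional mean of $\eta_0$ given the spins outside $Q$ has derivative in $\eta_z$ between $0$ and $\sum_{u\in Q}\mathrm B(u)J(u-z)$. Hence (4) gives Simon's inequality
$$
\mathrm B(x)\le\sum_{u\in Q,\,z\notin Q}\mathrm B(u)J(u-z)\mathrm B(x-z).
$$
If $\sum_{u\in Q,z\notin Q}\mathrm B(u)J(u-z)<1$, iteration shows that $\mathrm B$ decays exponentially, contrary to Assumption 1. So $\sum_{|u|=n}\mathrm B(u)\ge c$ for all $n$, and therefore
$$
\mathrm B(x)\ge c|x|^{1-d}. \tag{16}
$$

*Step 2: invariance under bounded shifts.* Let $v$ be as above, and let $\theta$ be the reflection in $z\cdot v=0$. On square-integrable local functions of the half-space $z\cdot v\ge0$, the form $\mathbf{Cov}(\theta H,H')$ is non-negative definite. The shift $\tau_v$ is a non-negative symmetric contraction for this form.

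By the spectral theorem,
$$
\mathbf{Cov}(\theta H,\tau_{mv}H')=\int_{[0,1]}\lambda^m\mu(\mathrm d\lambda),\qquad m\ge0,
$$
for a signed measure $\mu$ of total variation at most $\|H\|_2\|H'\|_2$. The $d$th difference of this sequence in $m$ is thus at most $Cm^{-d}\|H\|_2\|H'\|_2$.

Let $x\to\infty$ in the sector where $x_1=|x|$ and all $x_j\ge0$, so that $x\cdot v\ge|x|$. For fixed $G,G'$, translate the supports to opposite sides of the hyperplane, keeping a shift by $\lfloor|x|/4\rfloor v$ between them. This shows that the $d$th differences of
$$
f_x(m):=\mathbf{Cov}(G,\tau_{x+mv}G')/\mathrm B(x),\qquad m\ge0,
$$
are $O(|x|^{-d}/\mathrm B(x))$. They tend to zero by (16). Every pointwise limit of $f_x$ is therefore a polynomial, and a bounded limit is constant.

For $G=G'=\eta_0$ we have $0\le f_x\le1$, so $\mathrm B(x+v)/\mathrm B(x)\to1$. By monotonicity and lattice symmetry,
$$
\mathrm B(x+z)/\mathrm B(x)\to1\quad\text{as }|x|\to\infty,\ \text{for each fixed }z. \tag{17}
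$$
For general $G,G'$, Lemma 5(ii) and (17) bound $\limsup_x|f_x(m)|$ uniformly in $m$. Hence $f_x(1)-f_x(0)\to0$. The vectors $v$ generate $\mathbb Z^d$, and the other sectors are symmetric to this one. Thus, for all square-integrable local $G,G'$ and all $z$,
$$
\mathbf{Cov}(G,\tau_{x+z}G'-\tau_xG')=o(\mathrm B(x)). \tag{18}
$$

*Step 3: application of Theorem 2.* Let $G'\in\mathcal L$ be increasing, let $|x_n|\to\infty$, and put $X_n=\tau_{x_n}G'/\mathrm B(x_n)$. Condition (a) follows from (17). For condition (b), note that
$$
\mathbf E\big[g\langle\eta_u;X\rangle_w\big]=\mathbf{Cov}(H,X),\qquad H:=\mathbf E\big[g\,(\eta_u-\mathbf E[\eta_u\mid\mathcal G_w])\mid\eta\big].
$$
The function $H$ is local and square-integrable, so (18) applies.

Theorem 2 now gives, for $G\in\mathcal L$,
$$
\mathbf{Cov}(G,\tau_xG')=\ell(G)\,\mathbf{Cov}(G',\eta_{-x})+o(\mathrm B(x)).
$$
The same statement for the pair $(G',\eta_0)$ gives $\mathbf{Cov}(G',\eta_{-x})=(\ell(G')+o(1))\mathrm B(x)$. Linearity, density, Lemma 5(ii) and (17) complete the proof. ∎

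**Proof of Theorem 5.** Translates of $G_I$ and $G_{I'}$ are uncorrelated when $I\ne I'$. The form $\mathbf{Cov}(G_I,\tau_xG_I)$ is the $|I|$th tensor power of the corresponding form for one field. By Lemma 5(ii),
$$
|\mathbf{Cov}(G_I,\tau_xG_I)|\le(k*\mathrm B)(x)^{|I|}\,\|G_I\|_2^2. \tag{19}
$$

Now $k*\mathrm B$ vanishes at infinity, $\sum_{x,z\in\Delta_r}(k*\mathrm B)(x-z)\le C\sigma_r^2$, and $r^d=o(\sigma_r^2)$. So the terms with $|I|\ge2$ have variance $o(\sigma_r^2)$. Theorem 3, applied to the remaining terms, proves (i).

For (ii), the forms $\mathbf{Cov}(\cdot,\tau_x\cdot)/\mathrm B(x)$ on functions of a fixed finite set of coordinates are uniformly bounded. By Theorem 4 they converge weakly to $\ell\otimes\ell$. Their tensor powers therefore converge weakly as well. It follows that
$$
G-\sum_{|I|=\kappa}\ell^{\otimes\kappa}(G_I)\prod_{j\in I}\eta^j_0
$$
has covariance function $o(\mathrm B^\kappa(x))$. Since $\sum\mathrm B^\kappa=\infty$, summation over $\Delta_r\times\Delta_r$ proves (ii). ∎

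**Proof of Theorem 6.** By (19), inequality (15) also holds for functions of $\eta^1,\dots,\eta^p$. Together with Lemma 2(iii), it gives $\mathbf{Var}\,\partial_r=O(\sigma_r^2/r)$ for the boundary term in (1). The first claim now follows from Theorem 5(i).

The field $T_n$ is unchanged when $\eta^j$ is replaced by $-\eta^j$ for any $j\ge2$, and $F_{m,n}$ is unchanged for any $j$. The corresponding coefficients vanish by Theorem 3.

Finally, $\mathbf P(T_n(0)>a\mid\eta^1)$ is an increasing function of $\eta^1_0$ with limits $0$ and $1$ at $\mp\infty$. The variable $\eta^1_0$ has a positive density, so Theorem 3 gives $c_{d,1}>0$. ∎

## 9. Conclusions

The first-order reduction principle holds for fields that have no known orthogonal expansion. For ferromagnets with decaying correlations it holds exactly when the covariance function is not summable. All local geometric functionals of such a field then share, at the scale $\sigma_r$, the fluctuations of one linear statistic.

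The paper does not identify the limit law of that statistic in dimension three, and the zero–one law gives no rate of convergence. It would be of interest:

* to find the next order for even functionals, and with it the limit law for the Fisher–Snedecor fields of Definition 3;
* to obtain a rate in (7);
* to weaken Assumption 2(ii) so as to include tricritical and asymmetric models;
* to treat non-local functionals, such as the number of clusters, and fields with a continuous parameter.
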